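# Algebraic cobordism and $K$-equivalence modulo $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A birational map of smooth projective varieties has *level $N$* if it preserves all discrepancies modulo $N$. Level $0$ is $K$-equivalence, whose rational invariants form Krichever's elliptic genus. For every $N\ge 1$ we determine all genera, with values in a field of any characteristic, that are invariant under maps of level $N$. Up to scaling they are the genera $\chi(X,K_X^{j/N})$, $0\le j\le N$. This determines the radical of the corresponding ideal in the integral Lazard ring. In particular, Hirzebruch's elliptic genus of level $N$ is not such an invariant, although it is preserved by all blow-ups and standard flips of level $N$.

## Introduction

Totaro [T] discovered that the elliptic genus of Krichever and Höhn is characterized by birational geometry: its kernel in the rational complex cobordism ring is generated by differences of classical flops. Levine, Yang and Zhao [LYZ] proved the algebraic form of this theorem. By work of Wang [W1] and Borisov–Libgober [BL], in characteristic zero the elliptic genus is preserved by every $K$-equivalence. So classical flops and arbitrary $K$-equivalences preserve the same Chern numbers. Related characterizations are discussed in [We].

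The elementary half of this picture has an analogue modulo $N$. Hirzebruch's elliptic genus of level $N$ is unchanged by blow-ups of codimension $\equiv 1 \pmod N$ [HBJ], and Liu [Liu] proved its invariance under wall-crossings that are balanced modulo $N$. One may therefore expect it to be invariant under $K$-equivalence modulo $N$. We show that it is not, and find the genera that are.

Let $k$ be algebraically closed of characteristic zero, and let $\mathbb L=\Omega_*(k)$ be the Lazard ring. Let $X\dashrightarrow X'$ be a birational map of smooth projective varieties, resolved by a smooth projective variety $Y$. The map has **level $N$** if
$$K_{Y/X}-K_{Y/X'}=ND$$
as divisors, for some integral divisor $D$. This condition is independent of $Y$. The resulting differences $[X]-[X']$ span a homogeneous ideal $I_N\subset \mathbb L$. For $\theta\in\mathbb Q$ put
$$\operatorname{Td}_\theta(X)=\chi(X,K_X^{\theta})=\int_X e^{\theta K_X}\operatorname{td}(X).$$

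**Theorem A** (Proposition 2.2 and §4). *Let $N\geq1$ and let $\kappa$ be an algebraically closed field. A ring homomorphism $\psi:\mathbb L\to\kappa$ vanishes on $I_N$ if and only if*
$$\psi(X)=\lambda^{\dim X}\operatorname{Td}_\theta(X)$$
*for some $\lambda\in\kappa$ and some $\theta\in\{0,\frac1N,\dots,1\}$ whose reduced denominator is invertible in $\kappa$.*

Thus, in positive characteristic, the associated formal group law has height one or infinity. Height two, which occurs for $N=0$, occurs for no other $N$. The case $N=1$ is the known characterization of the Todd genus by birational invariance [LM, §4.4].

Let $J_N\subset\mathbb L$ be spanned by the homogeneous classes killed by $\operatorname{Td}_{j/N}$ for all $0\le j\le N$.

**Theorem B** (§5). *Let $N\geq 1$.*

1. *The radical of $I_N$ in $\mathbb L$ is $J_N$.*
2. *The space of Chern numbers of $n$-folds preserved by all maps of level $N$ has dimension bounded independently of $n$.*
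3. *For $N=2$, this space is spanned by the Todd genus and the $\hat A$-genus.*

For $N=0$ the dimension in (2) grows like $n^3$, by Totaro's theorem.

**Theorem C** (§6). *For every $N\ge2$ there is a map of level $N$ between two smooth Fano $2N$-folds, both with canonical class divisible by $N$, whose elliptic genera of level $N$ differ. These varieties cannot be joined by any chain of $K$-equivalences, smooth projective deformations, and smooth blow-ups, blow-downs and standard flips of level $N$.*

The proofs start from the fact that $K_{\mathbb P^{N-1}}$ is divisible by $N$. Rescaling one fibre coordinate then gives maps of level $N$ between fibrations with generic fibre $\mathbb P^{N-1}$, even when some fibres jump in dimension. Quillen's formula turns these maps into a functional equation, which forces the formal group to embed in a linear algebraic group.

These results fall short of the main open problems about $K$-equivalence itself. We do not prove Wang's conjecture on Chow motives [W2], or the $K$-invariance of the elliptic genus over base fields of positive characteristic. For $N\ge3$ we determine $I_N$ only up to radical.

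Section 1 fixes notation. In §2 we prove the invariance of $\operatorname{Td}_{j/N}$ and construct maps of level $N$. The functional equation is derived in §3 and solved in §4. Theorems B and C are proved in §5 and §6.

## 1. Oriented cohomology

### 1.1. Quillen's formula

We use the algebraic cobordism $\Omega^*$ of [LM]. A ring homomorphism $\psi:\mathbb L\to R$ is the same as a formal group law $F$ over $R$, and it defines the theory $R^*(X)=\Omega^*(X)\otimes_{\mathbb L}R$. We write $+_F$, $-_F$ and $[N]$ for the group operations.

Let $\pi:\mathbb P(E)\to B$ be the bundle of lines in a vector bundle $E$ of rank $r$. Then
$$K_{\mathbb P(E)}\cong\mathcal O(-r)\otimes\pi^*(K_B\otimes\det E^{-1}).\tag{1.1}$$
If $E=\bigoplus L_i^{-1}$ and $u_i=c_1(L_i)$, Quillen's formula (see [LYZ, §1.1]) reads
$$\pi_*\,g\big(c_1(\mathcal O(1))\big)=\sum_i\frac{g(u_i)}{\prod_{j\ne i}(u_i-_Fu_j)}.\tag{1.2}$$
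The right side is a power series in the $u_i$.

**Lemma 1.1.** *Let $\Phi\in R[\![h_1,\dots,h_r]\!]$. Evaluate $\Phi$ on the hyperplane classes of $\prod\mathbb P^{m_i}$ and push forward to the point. If the result is zero for all $m_i\ge0$, then $\Phi=0$.*

*Proof.* Otherwise, choose an exponent $m$ occurring in $\Phi$ that is minimal for the product order. On $\prod\mathbb P^{m_i}$ every other monomial of $\Phi$ vanishes, and $h^m$ is the class of a point. The push-forward is then the nonzero coefficient of $h^m$. $\square$

### 1.2. Twisted Todd genera

Over a $\mathbb Q$-algebra, the law with exponential $f$ has genus $\int_X\prod\xi_i/f(\xi_i)$, where the $\xi_i$ are the Chern roots of $T_X$. Hence $\lambda^{\dim X}\operatorname{Td}_\theta(X)$ belongs to the multiplicative formal group with coordinate
$$u=\lambda^{-1}z^\theta(1-z^{-1}).\tag{1.3}$$
If $\theta\in\mathbb Z_{(p)}$, then $z^\theta\in\mathbb Z_{(p)}[\![z-1]\!]$. The law and the genus are then defined over $\mathbb Z_{(p)}[\lambda]$, which gives Theorem A its meaning in characteristic $p$. The value $\lambda=0$ gives the law $u+v$.

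## 2. Birational maps of level $N$

### 2.1. Invariance of the twisted Todd genera

For a prime divisor $E$ over a smooth variety $X$, let $A_X(E)$ be its log discrepancy. Fix $0<\theta\le1$. For a birational morphism $Y\to X$ of smooth projective varieties put
$$G_{Y/X}=\sum_{E\subset Y}\big(\lceil\theta A_X(E)\rceil-1\big)E .$$
Only exceptional divisors contribute. The next lemma is a degenerate form of the change of variables formula of [BL, W1]. A similar rounding argument appears in [KW].

**Lemma 2.1.** *Suppose that $p:Y\to X$ is an isomorphism over a dense open set $U$, and that $Y\setminus U$ is a simple normal crossings divisor. Then*
$$p_*\big(e^{G_{Y/X}}\operatorname{td}(Y)\big)=\operatorname{td}(X)\quad\text{in } \operatorname{CH}_*(X)_{\mathbb Q}.$$

*Proof.* Let $V\to X$ be a smooth projective model whose exceptional divisors lie in a simple normal crossings divisor $D$. Let $b:V'\to V$ blow up a smooth connected centre of codimension $c$ that has normal crossings with $D$, and let $E$ be the exceptional divisor.

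Let $A_1,\dots,A_r$ be the log discrepancies of the components of $D$ containing the centre, and put $A_{r+1}=\dots=A_c=1$. Then $A_X(E)=\sum A_i$. Write
$$\theta A_i=\lceil\theta A_i\rceil-1+\epsilon_i,\qquad 0<\epsilon_i\le1 .$$
It follows that
$$G_{V'/X}=b^*G_{V/X}+mE,\qquad m=\Big\lceil\sum\epsilon_i\Big\rceil-1\in[0,c-1].$$
For such $m$ we have $Rb_*\mathcal O(mE)=\mathcal O_V$. By Grothendieck–Riemann–Roch, the left side of the lemma is the same for $V$ and $V'$.

By Hironaka's theorem, a sequence of such blow-ups starting from $X$ produces a model $Y_0$ in which the complement of $U$ is a simple normal crossings divisor. We now use weak factorization [AKMW, Theorem 0.3.1]. It joins $Y_0$ to $Y$ by blow-ups and blow-downs whose smooth centres lie in the complement of $U$ and have normal crossings with it. Every intermediate variety maps to $Y_0$ or to $Y$, hence to $X$. The preceding calculation applies at each step. $\square$

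**Proposition 2.2.** *We have $I_N\subset J_N$ for $N\geq 1$.*

*Proof.* Let $X\dashrightarrow X'$ have level $N$. Choose a resolution $p:Y\to X$, $q:Y\to X'$ to which Lemma 2.1 applies on both sides. Let $\theta=j/N$ with $1\le j\le N$. Every number $\theta(A_X(E)-A_{X'}(E))$ is an integer, so
$$G_{Y/X}-G_{Y/X'}=\theta(K_{Y/X}-K_{Y/X'})\sim_{\mathbb Q}\theta(q^*K_{X'}-p^*K_X).$$
By the lemma and the projection formula,
$$\operatorname{Td}_\theta(X)=\int_Ye^{\theta p^*K_X+G_{Y/X}}\operatorname{td}(Y)=\int_Ye^{\theta q^*K_{X'}+G_{Y/X'}}\operatorname{td}(Y)=\operatorname{Td}_\theta(X').$$
The case $j=0$ follows from $j=N$ by Serre duality. $\square$

This proves the "if" part of Theorem A.

### 2.2. Fibrations in projective spaces

**Proposition 2.3.** *Let $\pi:X\to B$ and $\pi':X'\to B$ be morphisms of smooth projective varieties. Assume that both generic fibres are isomorphic to $(\mathbb P^{N-1})^r$ over $k(B)$, where $r\ge1$. Suppose there is a divisor $M$ on $B$ such that $K_X-\pi^*M$ and $K_{X'}-\pi'^*M$ are divisible by $N$ in the respective Picard groups. Then there is a birational map $X\dashrightarrow X'$ over $B$ of level $N$.*

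*Proof.* For $N=1$ both morphisms are birational and the claim is immediate. Let $N\ge2$.

Choose a rational top form $\omega$ on $X$ with $\operatorname{div}\omega=\pi^*M+NA$ for some divisor $A$. Fix a nonzero rational top form $\eta$ on $B$. Let $y_1,y_2,\dots$ be standard affine coordinates on the generic fibre, and write
$$\omega=g\,\eta\wedge dy,\qquad dy=dy_1\wedge dy_2\wedge\cdots .$$

On the generic fibre, the divisors of $\omega$ and of $\eta\wedge dy$ are both divisible by $N$. Hence so is the divisor of $g$. The Picard group of this fibre is torsion free, so $g=bh^N$ with $b\in k(B)^\times$ and $h\in k(X)^\times$. After replacing $\omega$ by $h^{-N}\omega$ and adjusting $A$, we have $\omega=b\,\eta\wedge dy$. In the same way we find
$$\omega'=b'\,\eta\wedge dy',\qquad \operatorname{div}\omega'=\pi'^*M+NA'.$$

Define a birational map over $B$ by $y_1'=(b/b')y_1$ and $y'_i=y_i$ for $i>1$. It identifies $\omega'$ with $\omega$, because $\eta\wedge d(b/b')=0$. On a resolution $p:Y\to X$, $q:Y\to X'$, the divisor of this form is
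$$p^*(\pi^*M+NA)+K_{Y/X}=q^*(\pi'^*M+NA')+K_{Y/X'}.$$
Since $\pi p=\pi'q$, we obtain $K_{Y/X}-K_{Y/X'}=N(q^*A'-p^*A)$. $\square$

We apply this to two kinds of fibration.

For a line bundle $L$ on $B$, let $P_L=\mathbb P(L^{-1}\oplus\mathcal O^{N-1})$. By (1.1), its canonical bundle is $\mathcal O(-N)\otimes\pi^*(K_B\otimes L)$.

Next let $E=\bigoplus_{i=0}^NL_i^{-1}$, and let $s$ be a section of $E^\vee$ transverse to the zero section. As in the classical Cayley trick, view $s$ as a section of $\mathcal O(1)$ and let $C_s\subset\mathbb P(E)$ be its divisor. The fibre of $C_s\to B$ is $\mathbb P^{N-1}$ where $s\ne0$, and $\mathbb P^N$ where $s=0$. Transversality makes $C_s$ smooth. Its fibres are connected, so it is irreducible. By adjunction,
$$K_{C_s}\cong\mathcal O(-N)\otimes\pi^*(K_B\otimes L_0\otimes\dots\otimes L_N).\tag{2.1}$$

## 3. Maps of level $N$ in the cobordism ring

**Proposition 3.1.** *Let $R$ be a field or a $\mathbb Q$-algebra. If $\psi:\mathbb L\to R$ kills $I_N$, where $N\geq1$, then its formal group law satisfies*
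$$\sum_{i=0}^N\frac{t+_Fu_i}{\prod_{j\ne i}(u_i-_Fu_j)}=\psi(\mathbb P^{N-1})\qquad\text{in } R[\![t,u_0,\dots,u_N]\!].\tag{3.1}$$

*Proof.* By (1.2), the class of $C_s\to B$ is obtained by substituting $u_i=c_1(L_i)$ in
$$G(u)=\sum_{i=0}^N\frac{u_i}{\prod_{j\ne i}(u_i-_Fu_j)} .$$
Likewise, the class of $P_L\to B$ is $c(c_1(L))$ for a power series $c(v)$ with $c(0)=\psi(\mathbb P^{N-1})$.

Proposition 2.3 provides maps of level $N$
$$C_s\dashrightarrow P_{L_0\otimes\dots\otimes L_N},\qquad P_L\times_BP_{L'}\dashrightarrow P_{L\otimes L'}\times\mathbb P^{N-1},\qquad P_{L^N}\dashrightarrow B\times\mathbb P^{N-1}.$$
Take $B$ to be a product of projective spaces, the line bundles to be the hyperplane bundles of distinct factors, and the components of $s$ to be nonzero linear forms. Lemma 1.1 gives
$$G(u)=c(u_0+_F\dots+_Fu_N),\qquad c(v)c(w)=c(v+_Fw)\,c(0),\qquad c([N]v)=c(0).$$

We claim that $c$ is constant. Over a $\mathbb Q$-algebra this follows from the third identity, because $[N]$ is an invertible substitution.

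Let $R$ be a field. If $c(0)=0$, the second identity gives $c=0$. Otherwise $e=c/c(0)$ satisfies $e(v+_Fw)=e(v)e(w)$, so $e(v)^N=e([N]v)=1$. A root of unity in $R[\![v]\!]$ is constant, which proves the claim.

Thus $G(u)=c(0)$. Replacing each $u_i$ by $t+_Fu_i$ leaves the denominators unchanged and yields (3.1). $\square$

## 4. The invariant formal group laws

Let $\kappa$ be algebraically closed and let $F$ be a formal group law over $\kappa$ satisfying (3.1). We show that $F$ is one of the laws in Theorem A. We repeatedly use that the natural map $\kappa[\![u]\!]^{\otimes r}\to\kappa[\![u_1,\dots,u_r]\!]$ is injective.

### 4.1. Linearity

The first step is a formal group version of Levi-Civita's classical argument for addition theorems of finite rank.

**Lemma 4.1.** *There is a smooth connected commutative affine algebraic group $H$ with an inclusion $\kappa[H]\subset\kappa[\![u]\!]$, compatible with the group laws, such that $u\in\kappa[H]$.*

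*Proof.* Write $t+_Fu=\sum_{m\ge0}a_m(u)t^m$. For $m\ge1$, the coefficient of $t^m$ in (3.1) is
$$\sum_{i=0}^N\frac{a_m(u_i)}{\prod_{j\ne i}(u_i-_Fu_j)}=0 .$$
Hence $\det\big(a_{m_l}(u_i)\big)=0$ for all $m_0,\dots,m_N\ge1$. This determinant is the image of the alternating tensor $a_{m_0}\wedge\dots\wedge a_{m_N}$, so these series are linearly dependent over $\kappa$. Therefore the span $V$ of all the $a_m(t)$ is finite dimensional. It contains $a_0(t)=t$.

Associativity gives
$$\sum_m a_m(t+_Fu)\,w^m=\sum_l a_l(t)\,(u+_Fw)^l .$$
So $v(t)\mapsto v(t+_Fu)$ defines an element $\rho(u)\in\operatorname{End}(V)[\![u]\!]$, with $\rho(0)=1$ and $\rho(u+_Fw)=\rho(u)\rho(w)$.

Let $\mathcal A$ be the image of the homomorphism $\kappa[\operatorname{GL}(V)]\to\kappa[\![u]\!]$ given by $\rho$. Since $\mathcal A\otimes \mathcal A$ injects into $\kappa[\![u,w]\!]$, the kernel is a Hopf ideal and $\mathcal A$ is cocommutative. As $\mathcal A$ is a domain, $H=\operatorname{Spec}\mathcal A$ is smooth and connected. Finally, $u=(\rho(u)t)|_{t=0}$ is a matrix coefficient of $\rho$, so it lies in $\mathcal A$. $\square$

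Write $H$ additively, and let $f\in\kappa[H]$ be the function $u$. Then $f(0)=0$ and $df(0)\ne0$. Equation (3.1) becomes an identity of rational functions on $H^{N+2}$:
$$\sum_{i=0}^N\frac{f(t+x_i)}{\prod_{j\ne i}f(x_i-x_j)}=\text{constant}.\tag{4.1}$$

### 4.2. The zeros of the coordinate

**Lemma 4.2.** *The zero scheme of $f$ is a smooth subgroup $H_0\subset H$ of codimension one.*

*Proof.* Let $H_0$ be the reduced closed subgroup of those $a$ for which $f(t+a)$ is a constant multiple of $f(t)$. Setting $t=0$ shows that $f$ vanishes on $H_0$.

Conversely, let $Z$ be an irreducible component of $\{f=0\}$. Consider the prime divisor
$$\mathcal Z=\{x_0-x_1\in Z\}\subset H^{N+2}.$$
At its generic point, all the $f(t+x_i)$ are units, and so are the $f(x_i-x_j)$ with $\{i,j\}\ne\{0,1\}$.

Let $T_i$ be the $i$-th term of (4.1). Then $T_0$ has a pole along $\mathcal Z$, while $T_0+T_1$ has none. So $T_1/T_0$ restricts to $-1$ on $\mathcal Z$. This quotient is $f(t+x_1)/f(t+x_0)$ times a function independent of $t$. Hence $f(t+a)/f(t)$ is constant in $t$ for general $a\in Z$, and $Z\subset H_0$.

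Thus $\{f=0\}=H_0$ as sets. Translating the condition $df(0)\ne0$ by $H_0$ shows that the zero scheme is reduced. $\square$

The quotient $H/H_0$ is a connected affine group of dimension one, so it is $\mathbb G_a$ or $\mathbb G_m$, and the quotient map is smooth. Let $w\in\kappa[H]$ be the pull-back of the coordinate $x$ in the first case, and of $1-z^{-1}$ in the second.

The functions $f$ and $w$ have the same divisor. By Rosenlicht's theorem [R], a unit on a connected algebraic group is a constant times a character. This applies to $f/w$. In particular $w$ is a uniformizer of $\kappa[\![u]\!]$, so it identifies $F$ with the formal group of $H/H_0$. There are two possibilities.

* **Additive case.** After rescaling $x$, we have $u=x\,\chi(x)$ for a homomorphism $\chi:\widehat{\mathbb G}_a\to\widehat{\mathbb G}_m$.
* **Multiplicative case.** We have $u=\lambda^{-1}z^\theta(1-z^{-1})$ with $\lambda\in\kappa^\times$ and $\theta\in\operatorname{End}(\widehat{\mathbb G}_m)$. This endomorphism ring is $\kappa$ in characteristic zero and $\mathbb Z_p$ in characteristic $p$.

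### 4.3. Proof of Theorem A

In the additive case, $\chi=1$ if $\kappa$ has positive characteristic. In characteristic zero, $\chi=e^{\alpha x}$. The coefficient of $te^{\alpha t}$ on the left of (4.1) must vanish, and it equals
$$e^{\alpha\sum x_j}\sum_i\frac{e^{-N\alpha x_i}}{\prod_{j\ne i}(x_i-x_j)} .$$
Its constant term is $(-N\alpha)^N/N!$, so $\alpha=0$. In every characteristic we obtain $F(u,v)=u+v$, which is the case $\lambda=0$.

In the multiplicative case, put
$$D(m)=\sum_{i=0}^N\frac{z_i^m}{\prod_{j\ne i}(z_i-z_j)}=\sum_{l\ge N}\binom ml\,\mathsf h_{l-N}(z_0-1,\dots,z_N-1),$$
where $\mathsf h_d$ is the complete symmetric polynomial of degree $d$. In multiplicative coordinates $\tau,z_0,\dots,z_N$, the left side of (4.1) is
$$\lambda^{N-1}(z_0\cdots z_N)^\theta\big(\tau^\theta D(m)-\tau^{\theta-1}D(m-1)\big),\qquad m=N(1-\theta).$$

If $\theta=0$ we are done. Otherwise the character $\tau^\theta$ differs from both $\tau^{\theta-1}$ and $1$. Distinct characters are linearly independent, so $D(m)=0$. Therefore
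$$\binom ml=0\ \text{ in }\kappa\qquad\text{for all } l\ge N .$$

In characteristic zero this forces $m\in\{0,\dots,N-1\}$. The same holds in characteristic $p$: otherwise some truncation $l$ of the $p$-adic expansion of $m$ satisfies $l\ge N$, and Lucas's theorem gives $\binom ml=1$ in $\kappa$.

Hence $\theta=(N-m)/N$, and in characteristic $p$ this number lies in $\mathbb Z_p$. By (1.3), $F$ is the law of $\lambda^{\dim X}\operatorname{Td}_\theta(X)$. Together with Propositions 2.2 and 3.1, this proves Theorem A. $\square$

## 5. The ideal generated by maps of level $N$

*Proof of Theorem B.* (1) The ideal $J_N$ is the kernel of a homomorphism $\mathbb L\to\prod_j\mathbb Q[\lambda]$, so it is radical. It contains $I_N$ by Proposition 2.2. Every prime ideal containing $I_N$ is the kernel of a homomorphism to an algebraically closed field, and so contains $J_N$ by Theorem A.

(2) Let $R=(\mathbb L/I_N)\otimes\mathbb Q$. The space in question is dual to the graded piece $R_n$. The ring $R$ is generated by the coefficients $b_i\in R_i$ of its exponential $f(t)=t+\sum_{i\ge1}b_it^{i+1}$.

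Write (3.1) in exponential coordinates and set all $x_i=0$. This gives
$$\operatorname{Res}_{x=0}\frac{f(t+x)}{f(x)^{N+1}}\,dx=\sum_{l=0}^N\gamma_{N-l}\,\frac{f^{(l)}(t)}{l!}=[\mathbb P^{N-1}],$$
where $\gamma_d$ is the coefficient of $x^d$ in $(x/f(x))^{N+1}$. Here $\gamma_0=1$, and $\gamma_d$ is a polynomial in $b_1,\dots,b_d$.

For $m\ge2$, the coefficient of $t^m$ expresses $b_{N+m-1}$ in terms of earlier $b_i$. Thus $R$ is generated by $b_1,\dots,b_N$. By (1), its reduction embeds in a finite product of copies of $\mathbb Q[\lambda]$, so its Krull dimension is at most one. Its Hilbert function is therefore bounded.

(3) For $N=2$, the ring $R$ is generated by $b_1$ and $b_2$. The ideal $I_2$ contains
$$[\operatorname{Bl}_{\mathrm{pt}}\mathbb P^3]-[\mathbb P^3]\qquad\text{and}\qquad[\mathbb P_{\mathbb P^2}(\mathcal O(-2)\oplus\mathcal O)]-[\mathbb P^2\times\mathbb P^1].$$
The first comes from a blow-up of discrepancy $2$, and the second from Proposition 2.3. Their Chern numbers $(c_1^3,c_3)$ are $(-8,2)$ and $(8,0)$, so they are linearly independent.

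Since $\mathbb L_3$ has rank three, $\dim R_3\le1$. Hence $b_1,b_2$ satisfy a nonzero relation of degree three. The Hilbert series of $R$ is then bounded coefficientwise by
$$\frac{1-t^3}{(1-t)(1-t^2)}=1+t+2t^2+t^3+2t^4+\cdots .$$

By Proposition 2.2, the genera $\operatorname{Td}_0$ and $\operatorname{Td}_{1/2}=\hat A$ factor through $R$. The first is nonzero in every degree. In positive even degree $n$ they are linearly independent, as one sees on $(\mathbb P^1)^n$ and $(\mathbb P^2)^{n/2}$. They therefore attain the bound. $\square$

## 6. Birational Fano varieties

*Proof of Theorem C.* On $B=\mathbb P^{N+1}$ put
$$E=\mathcal O(-1)^{N}\oplus\mathcal O(-2),\qquad E'=\mathcal O(-1)^{N-1}\oplus\mathcal O(-3).$$
A general section $s$ of $E^\vee$ vanishes transversally at two points. Let $X=C_s$ and $X'=\mathbb P(E')$. Both have dimension $2N$.

Since $\det E=\det E'=K_B$, formulas (1.1) and (2.1) show that both canonical bundles are $\mathcal O(-N)$. The bundles $E^\vee$ and $E'^\vee$ are ample, so $X$ and $X'$ are Fano. Proposition 2.3, with $M=0$, gives a map $X\dashrightarrow X'$ of level $N$.

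In the Grothendieck ring of varieties,
$$[X']=[B][\mathbb P^{N-1}],\qquad [X]=[X']+2[\mathbb A^N].$$
The genus $\chi_y$ factors through this ring and sends $[\mathbb A^1]$ to $-y$. For a primitive $N$-th root of unity $\zeta$ we get
$$\chi_{-\zeta}(X)=2,\qquad\chi_{-\zeta}(X')=0 .$$
At a suitable cusp, the elliptic genus of level $N$ of an $n$-fold takes the value $\chi_{-\zeta}/(1-\zeta)^n$ [HBJ, Appendix III]. So these genera differ for $X$ and $X'$.

It remains to see that every operation listed in the theorem preserves $\chi_{-\zeta}$. Deformations preserve Chern numbers. A $K$-equivalence preserves the elliptic genus [BL, W1], and hence $\chi_y$. A smooth blow-up, blow-down or standard flip replaces a $\mathbb P^a$-bundle over some $Z$ by a $\mathbb P^b$-bundle over $Z$, and has level $N$ exactly when $a\equiv b\pmod N$. In that case
$$1+\zeta+\dots+\zeta^a=1+\zeta+\dots+\zeta^b,$$
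so $\chi_{-\zeta}$ is unchanged. $\square$

For $N=2$ these are spin Fano fourfolds of signatures $2$ and $0$. Thus even the signature can change under a birational map that respects the spin structures.
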